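\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Companionability of fields with free operators]{A short proof of the companionability criterion for fields with free operators in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ka}{{\bf k}}
\DeclareMathOperator{\nil}{Nil}
\DeclareMathOperator{\fr}{Fr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Beyarslan, Hoffmann, Kamensky and Kowalski determined the finite algebras $B$ over a field $\ka$ of characteristic $p>0$ for which the theory of fields with a $B$-operator has a model companion. We give a short, self-contained proof of their theorem. Their condition says that the $p$-th powers in $B$ span either $\ka$ or $B$. One counterexample excludes all the other algebras, and one ultraproduct argument treats both remaining cases. The proof needs neither prolongations nor bounds for polynomial ideals.
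\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of \cite{BHKK}. Let $\ka$ be a field and let $B$ be a finite commutative $\ka$-algebra with a $\ka$-algebra map $\pi:B\to\ka$. A \emph{$B$-operator} on a field $K\supseteq\ka$ is a $\ka$-algebra map $K\to K\otimes_\ka B$ whose composition with $\mathrm{id}\otimes\pi$ is the identity. Derivations arise from $B=\ka[X]/(X^2)$, and endomorphisms from $B=\ka\times\ka$. Moosa and Scanlon \cite{MS} proved that in characteristic zero the theory of fields with a $B$-operator always has a model companion.

In characteristic $p>0$, it is shown in \cite[Corollary 3.9]{BHKK} that a model companion exists exactly when both of the following hold:
\begin{enumerate}
\item the nilradical of $B$ is the kernel of the Frobenius map of $B$;
\item $B$ is local, or $B$ is a product of finite separable field extensions of $\ka$.
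\end{enumerate}
The proof there has four parts. The necessity of (1) is quoted from \cite[Proposition 7.2]{MS}. The necessity of (2) comes from a decomposition of $B$, a change of base field, and an argument of Pierce \cite[Theorem 5.2]{Pi}. For local $B$, the model companion is given by geometric axioms involving prolongations. For a product of fields, its existence is reduced to the known case of several endomorphisms \cite{CH,KP}. Gogolok and Kowalski \cite{GK} extended the existence part to operators coming from ring schemes. Recently, Gogolok \cite{Go} simplified and generalized the local case using varieties equipped with an operator. His axioms are first-order because of the bounds for polynomial ideals of \cite{DS}.

We prove the whole theorem (Corollary \ref{main}) from textbook algebra, compactness and {\L}o\'s's theorem. Let $C$ be the $\ka$-span of the $p$-th powers in $B$. Conditions (1) and (2) together say that
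$$C=\ka\quad\text{or}\quad C=B,$$
and the question is whether ultraproducts of existentially closed models are existentially closed.
\begin{itemize}
\item If $\ka\neq C\neq B$, then a non-zero $p$-th power in $\ker\pi$ and an element outside $C$ give an explicit counterexample (Theorem \ref{no}). It covers the failure of (1) and the failure of (2) at once.
\item If $C=\ka$ or $C=B$, then a solution of an existential formula over an ultraproduct is described by one irreducible polynomial and the values of the operator on a few generators. These data pass to almost all the factors (Theorem \ref{yes}). The case of several endomorphisms is proved along with the local case.
\end{itemize}

Several ingredients have earlier sources. Obtaining a counterexample from an element which acquires a $p$-th root only in the limit is the strategy of \cite{Pi} and \cite{MS}. Lemma \ref{roots}, Corollary \ref{descent} and the separability statement in Lemma \ref{ec} are versions of Lemma 2.9, Proposition 2.15 and Theorem 4.9 of \cite{BHKK}, and we prove them directly. The reduction of the local case to finitely generated field extensions appears in \cite[Proposition 3.6]{BHKK} and in \cite{Go}. Transcendence bases were used to simplify geometric axioms in \cite{Pi}, and ultraproducts were used to study polynomial ideals in \cite{DS}. Our contribution is to organize the theorem around $C$ and to give the two uniform arguments above.

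Section \ref{secop} contains the extension lemmas for operators, and Section \ref{secmc} contains the proof of the theorem. In Section \ref{secend}, which the proof does not use, we recover the geometric axioms of \cite{BHKK} and comment on characteristic zero.

\section{$B$-operators and their extensions}\label{secop}

From now on $\ka$ has characteristic $p>0$, and all fields contain $\ka$. Fix a $\ka$-basis $b_0,\ldots,b_d$ of $B$ with $\pi(b_0)=1$ and $\pi(b_l)=0$ for $l>0$. For a field $L$ we put $L_B:=L\otimes_\ka B$. We regard $L$ and $B$ as subrings of $L_B$, and we also write $\pi$ for the induced map $L_B\to L$. The \emph{coordinates} of an element of $L_B$ are taken in the basis $b_0,\ldots,b_d$.

\subsection{Basic definitions}

\begin{definition}
Let $F\subseteq L$ be fields. An \emph{operator from $F$ to $L$} is a $\ka$-algebra map
$$\partial:F\to L_B,\qquad \partial x=\partial_0(x)b_0+\ldots+\partial_d(x)b_d,$$
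such that $\pi(\partial x)=x$ for all $x\in F$. If $F=L$, then $\partial$ is a \emph{$B$-operator on $L$} and $(L,\partial)$ is a \emph{$B$-field}. An element $x$ is a \emph{constant} if $\partial x=x$.
\end{definition}

For a polynomial $g$, we write $g^\partial$ for the result of applying $\partial$ to its coefficients. In a finite algebra over a field, every non-zero-divisor is invertible. So, for an operator $\partial$ from $F$ to $L$ and a subfield $M\subseteq L$,
\begin{equation}\label{subfield}
\{x\in F\mid \partial x\in M_B\}\ \text{ is a subfield of }F.
\end{equation}

If $\Omega$ is algebraically closed, a \emph{character} of $\Omega_B$ is an $\Omega$-algebra map $\chi:\Omega_B\to\Omega$. The map $\pi$ is a character. Every character maps $B$ into the algebraic closure of $\ka$, and an element of $\Omega_B$ is invertible if and only if no character vanishes on it.

The subalgebra $C\subseteq B$ spanned by the $p$-th powers is spanned by $b_0^p,\ldots,b_d^p$. Every operator satisfies
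\begin{equation}\label{power}
\partial(x^p)=\partial_0(x)^pb_0^p+\ldots+\partial_d(x)^pb_d^p .
\end{equation}

\begin{lemma}\label{C}
Let $\Omega$ be algebraically closed.
\begin{enumerate}
\item We have $C=\ka$ if and only if $\beta^p=0$ for all $\beta\in\ker\pi$, if and only if $B$ is local and $\nil(B)=\ker(\fr_B)$. In this case, $\pi$ is the only character and $p$-th powers are constants of every operator.
\item We have $C=B$ if and only if $B$ is a product of finite separable field extensions of $\ka$. In this case, the characters give an isomorphism $\Omega_B\cong\Omega^{d+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first equivalence follows from $B=\ka\oplus\ker\pi$. For the second, note that $\ker(\fr_B)\subseteq\nil(B)\subseteq\ker\pi$, and that $B$ is local exactly when $\nil(B)=\ker\pi$. If $C=\ka$, then characters vanish on the nilpotent elements $b_1,\ldots,b_d$, so they all equal $\pi$. Moreover $b_0^p=1$, so \eqref{power} gives $\partial(x^p)=x^p$.

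(2) We have $C=B$ if and only if $b_0^p,\ldots,b_d^p$ are linearly independent over $\ka$, or equivalently over $\Omega$. As $\Omega$ is perfect, this means that the Frobenius map of $\Omega_B$ is injective, that is, $\Omega_B$ is reduced. The latter is equivalent both to $\Omega_B\cong\Omega^{d+1}$ and to $B$ being a product of finite separable extensions \cite[Chapter V, \S 6]{Bo}.
\end{proof}

\subsection{Extension lemmas}
The first two lemmas hold for every $B$.

\begin{lemma}\label{trans}
Let $(K,\partial)$ be a $B$-field, let $\Omega\supseteq K$ be algebraically closed, let $s$ be a finite tuple from $\Omega_B$, and put $t:=\pi(s)$. If $\chi(s)$ is algebraically independent over $K$ for every character $\chi$, then $\partial$ extends to an operator from $K(t)$ to $\Omega$ with $\partial t=s$.
\end{lemma}
\begin{proof}
The tuple $t$ is algebraically independent over $K$, so $g(t)\mapsto g^\partial(s)$ defines a homomorphism $K[t]\to\Omega_B$. Let $g\neq0$. For each character $\chi$, the polynomial $g^{\chi\partial}$ is non-zero and its coefficients are algebraic over $K$, so $\chi(g^\partial(s))=g^{\chi\partial}(\chi(s))\neq0$. Thus $g^\partial(s)$ is invertible, and the homomorphism extends to $K(t)$.
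\end{proof}

\begin{lemma}\label{roots}
Let $\partial$ be an operator from $F$ to $L=F(S)$. Suppose that for each $y\in S$ we have $y^p\in F$, and $\partial(y^p)$ is a $p$-th power in $L_B$. Then $\partial$ extends to a $B$-operator on $L$.
\end{lemma}
\begin{proof}
By Zorn's lemma, take a maximal extension of $\partial$ to a ring homomorphism $F'\to L_B$, where $F'$ is an intermediate field. If $y\in S\setminus F'$, then $F'(y)\cong F'[Y]/(Y^p-y^p)$, and we can extend further by sending $y$ to a $p$-th root of $\partial(y^p)$. Hence $F'=L$. The endomorphism $\pi\partial$ of $L$ fixes $F\supseteq L^p$ pointwise, so it is the identity.
\end{proof}

\begin{cor}\label{descent}
Suppose that $C=\ka$, and let $\partial$ be an operator from $M$ to $L$. Then there is a $B$-operator on $M$ which agrees with $\partial$ at every $x\in M$ such that $\partial x\in M_B$.
\end{cor}
\begin{proof}
By \eqref{subfield}, these $x$ form a subfield $F$. For $y\in M$ we have $\partial(y^p)=y^p$, so $y^p\in F$ and $\partial(y^p)$ is a $p$-th power in $M_B$. Apply Lemma \ref{roots} to $F\subseteq M$ with $S=M$.
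\end{proof}

\begin{lemma}\label{etale}
Suppose that $C=B$. Then every operator from $F$ to $L$ extends to a $B$-operator $\partial$ on an algebraically closed field $\Omega\supseteq L$ such that $\chi\partial$ is an automorphism of $\Omega$ for every character $\chi$.
\end{lemma}
\begin{proof}
Take $\Omega\supseteq L$ algebraically closed with $|\Omega|>|L|+\aleph_0$. Since $\Omega_B\cong\Omega^{d+1}$, the given operator is a family of $\ka$-embeddings $F\to\Omega$ indexed by the characters, in which $\pi$ indexes the inclusion. The transcendence degree of $\Omega$ over $F$, and over each image of $F$, is $|\Omega|$. So each embedding extends to an automorphism of $\Omega$. For the inclusion we choose the identity.
\end{proof}

\section{Model companions}\label{secmc}

We use the language of rings with constant symbols for the elements of $\ka$ and function symbols $\partial_1,\ldots,\partial_d$. The theory of $B$-fields is inductive. We abbreviate ``existentially closed'' to ``e.c.'' The following criterion is a standard form of a result of Eklof and Sabbagh \cite{ES}.

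\begin{fact}\label{crit}
An inductive theory has a model companion if and only if every ultraproduct of its e.c.\ models is e.c.
\end{fact}
\begin{proof}
The models of a model companion are exactly the e.c.\ models, which gives one implication. For the other, let $\varphi$ be an existential formula. By compactness, a tuple which fails $\varphi$ in an e.c.\ model satisfies an existential formula that contradicts $\varphi$ modulo the theory. Finitely many such formulas suffice for all e.c.\ models, since otherwise some ultraproduct of e.c.\ models would contain a tuple satisfying neither $\varphi$ nor any of them. So the common theory of the e.c.\ models is model complete. As every model embeds in an e.c.\ one, this theory is a model companion.
\end{proof}

\subsection{Non-existence}

\begin{theorem}\label{no}
If $\ka\neq C\neq B$, then some ultraproduct of e.c.\ $B$-fields is not e.c.
\end{theorem}
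\begin{proof}
Since $B=\ka\oplus\ker\pi$, there are $\beta,\gamma\in\ker\pi$ with $\beta^p\neq0$ and $\gamma\notin C$. For each $n$, define a $B$-operator on the rational function field $\ka(x_0,\ldots,x_n)$ by
$$\partial x_j=x_j+x_{j+1}\beta^p\quad(j<n),\qquad \partial x_n=x_n+\gamma .$$
It exists by Lemma \ref{trans} and \eqref{subfield}, because every character turns these formulas into a triangular, hence invertible, affine change of variables over the algebraic closure of $\ka$. Let $K_n$ be an e.c.\ extension of this $B$-field.

We claim that $x_0\notin K_n^p$. Let $A$ be the $\ka$-span of $K_n^p$. By \eqref{power}, we have $\partial(A)\subseteq A\otimes_\ka C$. If $j<n$ and $x_j\in A$, then
$$x_{j+1}\beta^p=\partial x_j-x_j\in A\otimes_\ka C,$$
and so $x_{j+1}\in A$, as $\beta^p\neq0$. Therefore $x_0\in K_n^p$ would imply $x_n\in A$, and then $\gamma=\partial x_n-x_n\in A\otimes_\ka C$. This contradicts $\gamma\notin C$.

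Let $K$ be a non-principal ultraproduct of the $K_n$. It contains elements $x_0,x_1,\ldots$ such that $x_0\notin K^p$ and $\partial x_j=x_j+x_{j+1}\beta^p$ for \emph{all} $j$. Put $y_j:=x_j^{1/p}$ and $L:=K(y_0,y_1,\ldots)$. Then
$$\partial(y_j^p)=(y_j+y_{j+1}\beta)^p,$$
so $L$ is a $B$-field extension of $K$ by Lemma \ref{roots}. The element $x_0$ has a $p$-th root in $L$ and none in $K$, so $K$ is not e.c.
\end{proof}

\subsection{Existence}

In this subsection, $K$ is an ultraproduct of e.c.\ $B$-fields $K_i$, and ``almost all'' refers to the ultrafilter. Given an element, tuple or polynomial $u$ over an ultraproduct, $(u_i)$ denotes a family representing it.

We will use Mac Lane's criterion \cite[Chapter VIII, \S 4]{La}: an extension $K\subseteq L$ is separable if and only if $K$ and $L^p$ are linearly disjoint over $K^p$, and then every finitely generated subextension has a separating transcendence basis. By the primitive element theorem, such a subextension has the form $K(t,y)$, where $t$ is a transcendence basis and $y$ is a single element.

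\begin{lemma}\label{ec}
Suppose that $C=\ka$ or $C=B$. Then:
\begin{enumerate}
\item every $B$-field extension $L$ of $K$ is separable over $K$;
\item $\chi\partial(K)=K$ for every algebraically closed $\Omega\supseteq K$ and every character $\chi$ of $\Omega_B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C=B$, and apply Lemma \ref{etale} to $K_i$. As $K_i$ is e.c.\ in the resulting extension, it is algebraically closed. For a character $\chi$ of $(K_i)_B$ and $c\in K_i$, the equation $\sum_l\chi(b_l)\partial_l(x)=c$ has a solution in that extension, hence in $K_i$. These properties are first-order, since a character is coded by the tuple $(\chi(b_l))_l$. So they hold in $K$, which gives (1) and (2).

Let $C=\ka$. Then (2) is trivial, since $\chi=\pi$. If $c\in K_i$ is a constant, then $\partial$ extends to $K_i(c^{1/p})$ by Lemma \ref{roots}, so $c\in K_i^p$. Hence the constants of $K$ lie in $K^p$. If (1) fails, take $u_1,\ldots,u_n\in L^p$ which are linearly independent over $K^p$ and dependent over $K$, with $n$ minimal. Write $\sum_jc_ju_j=0$ with $c_j\in K$ and $c_1=1$. The $u_j$ are constants, so applying $\partial$ and subtracting gives
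$$\sum_{j>1}(\partial c_j-c_j)u_j=0 .$$
Each coordinate of this equality is a $K$-linear relation between $u_2,\ldots,u_n$, and is trivial by minimality. So the $c_j$ are constants and lie in $K^p$, a contradiction.
\end{proof}

The next lemma concerns only the underlying fields.

\begin{lemma}\label{spread}
Let $\Omega\supseteq K$ be algebraically closed and of finite transcendence degree over $K$. Then $\Omega$ embeds over $K$ into an ultraproduct $\Omega^*$ of algebraically closed fields $\Omega_i\supseteq K_i$ in such a way that, whenever a tuple $u$ from $\Omega$ is algebraically independent over $K$, the tuple $u_i$ is algebraically independent over $K_i$ for almost all $i$.
\end{lemma}
\begin{proof}
Let $m$ be the transcendence degree, and let $\Omega_i$ be the algebraic closure of the rational function field $K_i(X)$, where $X=(X_1,\ldots,X_m)$. The field $\Omega^*$ is algebraically closed, and in it $X$ is algebraically independent over $K$. So we may identify $\Omega$ with the algebraic closure of $K(X)$ in $\Omega^*$. Extend $u$ to a transcendence basis $w$ of $\Omega$ over $K$. Each $X_j$ is a root of a monic polynomial over $K(w)$, hence of one over $K_i(w_i)$ for almost all $i$. For these $i$, the $m$-tuple $w_i$ is a transcendence basis of $\Omega_i$ over $K_i$.
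\end{proof}

\begin{theorem}\label{yes}
If $C=\ka$ or $C=B$, then $K$ is e.c.
\end{theorem}
\begin{proof}
Naming subterms by new variables, we can write any existential sentence over $K$ as $\exists x\,\varphi(\partial x)$. Here $\varphi$ is a quantifier-free ring formula over $K$, and $\partial x$ is identified with its tuple of coordinates, which includes $x$. Suppose that $\varphi(\partial a)$ holds in a $B$-field extension $L$ of $K$, and let $F:=K(\partial a)$. If $C=\ka$, then Corollary \ref{descent} gives a $B$-operator on $F$ with the same values on $K$ and on $a$. So in that case we may assume that $L=F$.

By Lemma \ref{ec}(1), we have $F=K(t,y)$ with $t$ a transcendence basis. Choose an irreducible $f\in K[T,Y]$ with $f(t,y)=0$, and put
$$s:=\partial t,\qquad z:=\partial y,\qquad\text{so that}\qquad f^\partial(s,z)=0 .$$
Let $N\subseteq L$ be generated over $K$ by the coordinates of $s$ and $z$. Then $F\subseteq N$, and $\partial(F)\subseteq N_B$ by \eqref{subfield}. Embed the algebraic closure $\Omega$ of $N$ into $\Omega^*$ as in Lemma \ref{spread}. Represent $s,z$ by $s_i,z_i$ from $(\Omega_i)_B$, and put $t_i:=\pi(s_i)$, $y_i:=\pi(z_i)$. We claim that, for almost all $i$:
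\begin{enumerate}
\item[(a)] $f_i$ is irreducible over $K_i$, $f_i(t_i,y_i)=0$ and $f_i^\partial(s_i,z_i)=0$;
\item[(b)] $\chi(s_i)$ is algebraically independent over $K_i$ for every character $\chi$ of $(\Omega_i)_B$.
\end{enumerate}
Item (a) is {\L}o\'s's theorem, since the factors of a polynomial have degree at most its own. If (b) fails for almost all $i$, then the ultraproduct of the offending characters is a character of $\Omega^*_B$. It maps $B$ into $\Omega$, so it restricts to a character $\chi$ of $\Omega_B$. By Lemma \ref{ec}(2), the embedding $\chi\partial:F\to\Omega$ maps $K$ onto $K$. Hence $\chi(s)=\chi\partial(t)$ is algebraically independent over $K$, and Lemma \ref{spread} gives a contradiction.

By (b) and Lemma \ref{trans}, the operator of $K_i$ extends to $K_i(t_i)$ with $t_i\mapsto s_i$. By (a) and Gauss's lemma, $f_i(t_i,Y)$ is the minimal polynomial of $y_i$ over $K_i(t_i)$ up to a scalar, and the operator extends further to $F_i:=K_i(t_i,y_i)$ with $y_i\mapsto z_i$. By \eqref{subfield}, it is an operator from $F_i$ to the field $N_i$ generated over $K_i$ by the coordinates of $s_i$ and $z_i$.

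For almost all $i$, this operator extends to a $B$-operator on a field $L_i\supseteq N_i$. If $C=B$, this is Lemma \ref{etale}. If $C=\ka$, then $N=F$, so $N_i=F_i$ for almost all $i$, and we take $L_i=F_i$.

The ultraproduct of the $L_i$ contains $N$. Its operator agrees with $\partial$ on $K$, $t$ and $y$, hence on $F$, so it satisfies $\varphi(\partial a)$. Therefore $L_i\models\exists x\,\varphi_i(\partial x)$ for almost all $i$, where $\varphi_i$ is obtained from $\varphi$ by replacing the parameters with their representatives. As $K_i$ is e.c., it satisfies the same sentence. Thus $K\models\exists x\,\varphi(\partial x)$.
\end{proof}

\begin{cor}[{\cite[Corollary 3.9]{BHKK}}]\label{main}
The following are equivalent.
\begin{enumerate}
\item The theory of $B$-fields has a model companion.
\item $C=\ka$ or $C=B$.
\item $\nil(B)=\ker(\fr_B)$, and $B$ is either local or a product of finite separable field extensions of $\ka$.
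\end{enumerate}
\end{cor}
\begin{proof}
Items (1) and (2) are equivalent by Fact \ref{crit} and Theorems \ref{no} and \ref{yes}. Items (2) and (3) are equivalent by Lemma \ref{C}, since $\nil(B)=\ker(\fr_B)=0$ for a product of fields.
\end{proof}

\section{Further remarks}\label{secend}

\subsection{Geometric axioms}
Suppose that $C=\ka$. The description of e.c.\ $B$-fields in \cite[Theorem 3.8]{BHKK} also follows from Corollary \ref{descent}. Let $K$ be a $B$-field, and let $W$ be a $K$-irreducible subvariety of the affine space of dimension $n(d+1)$, with generic point $w$. View $w$ as the coordinates of an $n$-tuple $s$ from $K(w)_B$, and put $a:=\pi(s)$. The hypotheses of the axioms in \cite{BHKK}, for $W$ and the locus of $a$, say that $\partial$ extends to a homomorphism $K[w]\to\Omega_B$, with $\Omega\supseteq K(w)$ algebraically closed, which lifts the inclusion and sends $a$ to $s$. The conclusion is that $\partial x\in W$ for some $x\in K^n$.

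Since $\pi$ is the only character, such a homomorphism extends to $K(w)$. Corollary \ref{descent} then gives a $B$-operator on $K(w)$, extending that of $K$, with $\partial a=s$. So an e.c.\ $K$ satisfies the axioms. Conversely, for any tuple $a$ in a $B$-field extension of $K$, the locus of $\partial a$ over $K$ satisfies the hypotheses. Inequations become equations after adding variables for inverses, so the axioms imply that $K$ is e.c.

\subsection{Characteristic zero}
If $\ka$ has characteristic zero, then the conclusion of Lemma \ref{etale} holds for every $B$. Indeed, the automorphisms chosen in its proof give a homomorphism $\Omega\to\Omega_B/\nil(\Omega_B)$. The extension $F\subseteq\Omega$ is separable, hence formally smooth \cite[Theorem 26.9]{Ma}, so this homomorphism lifts to a map $\Omega\to\Omega_B$ extending the given operator. The proofs of Lemma \ref{ec} and Theorem \ref{yes} for $C=B$ now apply without change. This recovers the existence theorem of \cite{MS} over a base field.

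\end{document}
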